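\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\Bx}{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\nes}{nes}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf RESTRICTED PERMUTATIONS REFINED BY THEIR MATROIDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Robertson, Saracino, and Zeilberger showed that fixed points are equidistributed on the permutations avoiding $321$, $132$, and $213$. We prove that the same holds for the entire lattice of cyclic flats of the associated positroid, with its sizes and ranks. This statistic determines the numbers of fixed points and excedances, the Tutte polynomial, and every valuative invariant. No strictly finer matroid invariant is equidistributed. For the patterns $231$ and $312$ we show that the number of avoiders with $k$ fixed points is asymptotic to $K_k4^nn^{k/7-13/14}e^{-\gamma n^{1/7}}$, with $\gamma$ explicit, and is not P-recursive.
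\end{abstract}

\section{\large Introduction}

A permutation $\pi=\pi_1\cdots\pi_n$ of $[n]=\{1,\dots,n\}$ {\it avoids} a pattern $\alpha$ if no subsequence of $\pi$ is in the same relative order as $\alpha$. We write $S_n(\alpha)$ for the set of these permutations and $s_n^k(\alpha)$ for the number of them with $k$ fixed points. For $\alpha\in S_3$ the size of $S_n(\alpha)$ is the Catalan number $C_n$.

An index $i$ is an {\it excedance} if $\pi_i>i$, a {\it weak excedance} if $\pi_i\ge i$, and an {\it anti-excedance} if $\pi_i<i$. A {\it crossing} is a pair $i<j$ with $j<\pi_i<\pi_j$ or $\pi_i<\pi_j\le i$. The numbers of fixed points, excedances, crossings, and inversions are denoted $\fp$, $\exc$, $\crs$, and $\inv$.

Robertson, Saracino, and Zeilberger [RSZ] proved that
\begin{equation}\label{rsz}
s_n^k(321)=s_n^k(132)=s_n^k(213)\qquad\text{and}\qquad s_n^k(231)=s_n^k(312).
\end{equation}
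Elizalde [Eli1] extended the first group of equalities to the pair $(\fp,\exc)$. Bijective proofs are given in [EP] and [BS]; see also [ED]. The bijection of [EP] also converts the length of the longest increasing subsequence into a different statistic, the rank. Rakotomamonjy [Rak] showed that it preserves the triple $(\fp,\exc,\crs)$, which is the finest equidistributed statistic containing $\fp$ that we know of.

We replace this triple by the {\it configuration} of the matroid of $\pi$, defined in Section 2. Our main result, Theorem \ref{main}, is that it is equidistributed on $S_n(321)$, $S_n(132)$, and $S_n(213)$, jointly with $\crs$. The triple takes $O(n^4)$ values, while the configuration takes at least $C_{n-1}/2$ values on each class. In Section 6 we also show that the result cannot be improved among matroid invariants. In particular, the isomorphism type of the matroid is not equidistributed.

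For the second equality in \eqref{rsz}, the common value has been known only through a continued fraction [Eli2]. A typical $231$-avoiding permutation has on the order of $n^{1/4}$ fixed points [HRS], and the asymptotics of the fixed-point polynomials were left open in [CP]; see also the survey [Vat]. In Sections 7 and 8 we determine the asymptotics of $s_n^k(231)$ for every fixed $k$. We do not treat patterns of length greater than three.

\section{\large Positroids, Cyclic Flats, and Configurations}

All intervals in Sections 2--6 are intervals of integers.

\begin{defn}
Let $\pi\in S_n$. For an interval $X\subseteq[n]$, let $w(X)$ and $v(X)$ be the numbers of weak excedances and of anti-excedances $i$, respectively, with both $i$ and $\pi_i$ in $X$. Let $M(\pi)$ be the family of all $Y\subseteq[n]$ such that
$$|X\cap Y|\ge w(X)\quad\text{and}\quad|X\setminus Y|\ge v(X)\qquad\text{for every interval }X.$$
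\end{defn}

Taking $X=[n]$ shows that $|Y|$ is the number of weak excedances. The family $M(\pi)$ is the set of bases of a matroid, the dual of Postnikov's positroid of $\pi$ with fixed points taken as loops [Pos], [Oh], [ARW]. Indeed, a positroid is cut out by its rank inequalities on cyclic intervals, and our two conditions are those inequalities for $X$ and for $[n]\setminus X$. The matroid $M(\pi)$ has no loops, and its coloops are the fixed points of $\pi$.

\begin{defn}
A flat $Z$ of a matroid is cyclic if deleting one element of $Z$ never lowers its rank $r(Z)$. The configuration of the matroid is the abstract lattice of its cyclic flats, each labeled by its size and rank, together with the size of the ground set. We write $\conf(\pi)$ for the configuration of $M(\pi)$.
\end{defn}

The largest cyclic flat of $M(\pi)$ has size $n-\fp(\pi)$ and rank $\exc(\pi)$, so $\conf(\pi)$ determines both statistics. We use the following known facts.

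\begin{thm}\label{known}
Let $M$ be a matroid of rank $e$.
\begin{enumerate}
\item The configuration of $M$ determines its Tutte polynomial {\rm[Ebe]} and its $\mathcal G$-invariant {\rm[BK]}, and hence all its valuative invariants {\rm[DF]}.
\item For a cyclic flat $Z$, the cyclic flats of $M|Z$ and of $M/Z$ correspond to those of $M$ below and above $Z$, respectively {\rm[Ebe]}.
\item If $M$ is connected, an $e$-set $Y$ is a basis if and only if $|Y\cap Z|\le r(Z)$ for all flats $Z$ such that $M|Z$ and $M/Z$ are connected {\rm[FS]}.
\end{enumerate}
\end{thm}

Let $\pi^\dagger$ be obtained from $\pi$ by replacing each point $(i,j)$ of its graph by $(n+1-j,n+1-i)$. This involution preserves $S_n(321)$ and exchanges $S_n(132)$ with $S_n(213)$. It preserves $\exc$, $\inv$, and $\sum_i|\pi_i-i|$. By definition, $M(\pi^\dagger)$ is the image of $M(\pi)$ under the reversal of $[n]$.

\section{\large Admissible Pairs and Pairs of Chains}

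Here we build a family of matroids with a common configuration. Other matroids sharing the Tutte polynomial or the configuration of a lattice path matroid were found in [AJ] and [BM2], which are the closest precedents for this section.

For $A,B\subseteq[n]$ put $a_t=|A\cap[t]|$ and $b_t=|B\cap[t]|$.

\begin{defn}
The pair $(A,B)$ is admissible if $|A|=|B|$ and $a_t>b_{t-1}$ for $1\le t\le n$.
\end{defn}

Form a word of $2n$ parentheses in which letter $2t-1$ is an opening one when $t\in A$, and letter $2t$ is an opening one when $t\notin B$. Its height after $2t-1$ letters is $2(a_t-b_{t-1})-1$. So the word is balanced exactly when $(A,B)$ is admissible, and there are $C_n$ admissible pairs.

Fix an admissible pair. Let $\alpha_1<\dots<\alpha_e$ and $\beta_1<\dots<\beta_e$ be the elements of $A$ and $B$, and put $\beta_0=0$, $\alpha_{e+1}=n+1$. Admissibility gives $\alpha_j\le\beta_j$ and $\alpha_{j+1}\le\beta_j+1$.

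\begin{defn}
A chain pair for $(A,B)$ consists of chains $I_0\supset\dots\supset I_n$ and $J_0\supset\dots\supset J_n$ of subsets of $[n]$, with $|I_s|=|J_s|=n-s$, such that
\begin{equation}\label{star}
|J_t\setminus I_s|\le a_s-b_t\quad\text{whenever neither of $I_s,J_t$ contains the other.}
\end{equation}
Let $M(I,J)$ be the family of $e$-subsets $Y$ of $[n]$ with $|Y\cap I_s|\ge e-a_s$ and $|Y\cap J_t|\le e-b_t$ for all $s,t$.
\end{defn}

For $1\le i\le e$ and $0\le j<k\le e+1$ put
$$N_i=I_{\alpha_i-1}\setminus J_{\beta_i},\qquad G_{jk}=J_{\beta_j}\setminus I_{\alpha_k-1},\qquad \eps_{jk}=|G_{jk}|-(k-j-1).$$
We claim that
\begin{equation}\label{eps}
\max(\eps_{jk},0)=\max\big((\alpha_k-k)-(\beta_j-j),\,0\big).
\end{equation}
Let $s=\alpha_k-1$ and $t=\beta_j$, so that $a_s-b_t=k-j-1$. If $I_s$ and $J_t$ are nested, then $|G_{jk}|=\max(s-t,0)$ and \eqref{eps} follows. Otherwise $s-t\le|G_{jk}|\le k-j-1$ by \eqref{star}, and both sides vanish. In particular, $G_{j,j+1}=\emptyset$.

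A {\it gap} of $S\subseteq[e]$ is a pair $j<k$ of consecutive elements of $S\cup\{0,e+1\}$. Put $Z(S)=[n]\setminus\bigcup_{i\in S}N_i$. Let $\eps(S)$ and $\eps^+(S)$ be the sums of $\eps_{jk}$ and of $\max(\eps_{jk},0)$ over the gaps of $S$.

\begin{lemma}\label{trans}
The set $Z(S)$ is the disjoint union of the $G_{jk}$ over the gaps of $S$, so that $|Z(S)|=e-|S|+\eps(S)$. Moreover, $M(I,J)$ is the set of bases of the rank $e$ transversal matroid presented by $N_1,\dots,N_e$.
\end{lemma}

\pf For $z\in[n]$, let $j(z)$ be the largest $j$ with $z\in J_{\beta_j}$ and $k(z)$ the least $k$ with $z\notin I_{\alpha_k-1}$. Then $z\in G_{jk}$ exactly when $j\le j(z)$ and $k(z)\le k$, and $z\in N_i$ exactly when $j(z)<i<k(z)$. Since every $G_{j,j+1}$ is empty, $k(z)\ge j(z)+2$. Thus the indices $i$ with $z\in N_i$ form a nonempty interval. This interval misses $S$ exactly when it lies within a gap, which is then unique. This proves the first statement.

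The intervals $(\beta_j-j,\alpha_k-k]$ belonging to different gaps of $S$ are disjoint subsets of $[n-e]$. So $\eps(S)\le n-e$ by \eqref{eps}, and a transversal exists by Hall's theorem. By the same theorem, an $e$-set $Y$ is a transversal if and only if $|Y\cap Z(S)|\le e-|S|$ for all $S$. By the first statement, this is equivalent to
\begin{equation}\label{gap}
|Y\cap G_{jk}|\le k-j-1\qquad(0\le j<k\le e+1).
\end{equation}
The cases $j=0$ and $k=e+1$ imply the inequalities defining $M(I,J)$. Conversely, let $Y\in M(I,J)$ and take $s,t$ as above. If $I_s\subseteq J_t$, then $|Y\cap G_{jk}|\le(e-b_t)-(e-a_s)=k-j-1$. Otherwise $G_{jk}$ is empty or \eqref{star} applies. In each case \eqref{gap} holds.\Bx

\begin{thm}\label{chains}
The configuration of $M(I,J)$ depends only on $n$ and $(A,B)$.
\end{thm}

\pf Call $S$ {\it tight} if $\eps(T)<\eps(S)$ for all $T\supsetneq S$. We first show that the cyclic flats are the sets $Z(S)$ with $S$ tight, and that $r(Z(S))=e-|S|$. By K\"onig's theorem,
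\begin{equation}\label{konig}
r(Z)=\min_{T\subseteq[e]}\big(e-|T|+|Z\setminus Z(T)|\big).
\end{equation}
For $Z=Z(S)$ and $T\supseteq S$, the expression being minimized equals $e-|S|+\eps(S)-\eps(T)$.

Let $Z$ be a cyclic flat. Every minimizer $S$ in \eqref{konig} has $Z\subseteq Z(S)$, since otherwise deleting an element of $Z\setminus Z(S)$ would lower the rank. Hence every minimizer has $e-|S|=r(Z)$. As $r(Z(S))\le e-|S|$ and $Z$ is a flat, $Z=Z(S)$. No proper superset of $S$ is a minimizer, so $S$ is tight.

Conversely, let $S$ be tight. For subsets of $Z(S)$ we may restrict \eqref{konig} to $T\supseteq S$, by replacing $T$ with $T\cup S$. Tightness then shows that $Z(S)$ has rank $e-|S|$, even after one element is deleted. Any element outside $Z(S)$ lies in some $N_i$ with $i\in S$, and so extends every partial transversal contained in $Z(S)$. Thus $Z(S)$ is a cyclic flat.

If $T\subseteq S$, then $Z(S)\subseteq Z(T)$. If $S$ is tight and $Z(S)\subseteq Z(T)$, then $Z(S\cup T)=Z(S)$, so $\eps(S\cup T)\ge\eps(S)$ and $T\subseteq S$. The configuration is therefore determined by the tight sets and their values $\eps(S)$.

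Let $\overline T$ be obtained from $T$ by filling in every gap with $\eps_{jk}\le0$. Then
$$\eps(\overline T)=\eps^+(\overline T)=\eps^+(T)\ge\eps(T).$$
If $S$ is tight, it follows that $\overline S=S$, and that $\eps^+(T)=\eps(\overline T)<\eps(S)=\eps^+(S)$ for all $T\supsetneq S$. Conversely, suppose $\eps^+(T)<\eps^+(S)$ for all $T\supsetneq S$. Then again $\overline S=S$, and $\eps(T)\le\eps^+(T)<\eps(S)$, so $S$ is tight. Hence the tight sets and their values are determined by $\eps^+$. By \eqref{eps}, this function depends only on $n$ and $(A,B)$.\Bx

\section{\large 321-Avoiding Permutations and Lattice Paths}

In $\sigma\in S_n(321)$ the weak excedances are the left-to-right maxima, and the remaining entries increase. Let $A$ and $B$ be the sets of positions and of values of the weak excedances. These sets determine $\sigma$. Also, $a_t-b_{t-1}$ counts the $i$ with $i\le t\le\sigma_i$, so it is positive. Hence $\sigma\mapsto(A,B)$ is a bijection onto the admissible pairs.

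The next lemma is the known fact that $M(\sigma)$ is a lattice path matroid; see [BMN] and [Oh].

\begin{lemma}\label{l321}
$M(\sigma)=M(I,J)$ for the chain pair $I_s=J_s=(s,n]$.
\end{lemma}

\pf We have $w(I_s)=e-a_s$ and $v(J_t)=(n-e)-(t-b_t)$, so $M(\sigma)\subseteq M(I,J)$. Conversely, let $Y\in M(I,J)$, so that $b_t\le|Y\cap[t]|\le a_t$ for all $t$. For $X=(s,t]$ this gives
$$|X\cap Y|\ge b_t-a_s,\qquad|X\setminus Y|\ge(t-a_t)-(s-b_s).$$
Since the weak excedances and the anti-excedances each form an increasing sequence, $w(X)$ and $v(X)$ are the positive parts of the two right sides.\Bx

\section{\large 213-Avoiding Permutations and Dyck Words}

We use a standard encoding (see [Kra], [EP]). In a Dyck word of length $2n$, label the up-steps $U_1,\dots,U_n$ from left to right and the down-steps $D_1,\dots,D_n$ from right to left. Put $\pi_i=j$ if $U_i$ is matched with $D_j$. Two entries of $\pi$ are in increasing order exactly when their matched pairs are nested, and we obtain a bijection from Dyck words onto $S_n(213)$.

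Let $\ell_i$ be the number of $D$'s before $U_i$, and let $m_i$ be the number of $U$'s after $D_{\pi_i}$. These count the larger entries before $\pi_i$ and the smaller entries after it, so $\pi_i-i=m_i-\ell_i$. The letter $U_i$ is at distance $i+\ell_i$ from the left end, and its partner is at distance $\pi_i+m_i$ from the right end. The second distance minus the first is $2(\pi_i-i)$.

Following Elizalde and Deutsch [ED], read the word in zigzag order $L_1,R_1,L_2,R_2,\dots,L_n,R_n$, where $L_t$ and $R_t$ are the $t^{\rm th}$ letters from the left and from the right. By the comparison of distances:
\begin{itemize}
\item for a weak excedance, $\ell_i\le m_i$, and the $U$ is read first and lies in the left half;
\item for an anti-excedance, $m_i<\ell_i$, and the $D$ is read first and lies in the right half.
\end{itemize}
Put
$$A=\{t:L_t\text{ is read before its partner}\},\qquad B=\{t:R_t\text{ is read after its partner}\}.$$
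The parenthesis word of Section 3 records which letters are read before their partners. It is balanced, so $(A,B)$ is admissible.

If the two ends of the Dyck word are joined, the letters read so far form an arc. A letter read after its partner must be matched with the nearest unmatched letter along this arc. So $(A,B)$ determines $\pi$, and $\pi\mapsto(A,B)$ is a bijection onto the admissible pairs. This is the bijection of [ED]; what is new is the following two lemmas.

For $0\le s,t\le n$, suppose that the first $s$ letters consist of $u$ up-steps and $u'$ down-steps, and the last $t$ letters of $d$ down-steps and $d'$ up-steps. Define
$$I_s=(u,n-u'],\qquad J_t=(d,n-d'].$$
These are the sets of labels not used by the first $s$ and by the last $t$ letters.

\begin{lemma}\label{lchain}
$(I,J)$ is a chain pair for $(A,B)$.
\end{lemma}

\pf Only \eqref{star} needs proof. From the definitions,
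$$a_s=\#\{\text{weak excedances }i\le u\},\qquad b_t=d'+\#\{\text{weak excedances with }\pi_i\le d\},$$
$$s-a_s=u'+\#\{\text{anti-excedances }i\le u\},\qquad t-b_t=\#\{\text{anti-excedances with }\pi_i\le d\}.$$
If $I_s$ and $J_t$ are not nested, there are two cases.

Suppose $u<d$ and $d'<u'$, so that $|J_t\setminus I_s|\le u'-d'$. A weak excedance with $\pi_i\le d$ has $\ell_i\le m_i\le d'<u'$, and hence $i\le u$. Thus $a_s-b_t+d'$ counts the weak excedances with $i\le u$ and $\pi_i>d$. The $u'$ largest values occupy positions at most $u$. They are weak excedances, and they exceed $d$ because $u'+d\le n$. Hence $a_s-b_t\ge u'-d'$.

Suppose $d<u$ and $u'<d'$, so that $|J_t\setminus I_s|\le u-d$. An anti-excedance $i\le u$ has $m_i<\ell_i\le u'<d'$, and hence $\pi_i\le d$. Thus $(t-b_t)-(s-a_s)+u'$ counts the anti-excedances with $i>u$ and $\pi_i\le d$. The last $d'$ positions are among them. Hence $a_s-b_t\ge s-t+d'-u'=u-d$.\Bx

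\begin{lemma}\label{l213}
$M(\pi)=M(I,J)$.
\end{lemma}

\pf The interval $I_s$ contains the position and value of every weak excedance $i>u$. Likewise, $J_t$ contains the position and value of every anti-excedance with $\pi_i>d$. So $w(I_s)=e-a_s$ and $v(J_t)=(n-e)-(t-b_t)$. Thus $M(I,J)$ consists of the $e$-sets $Y$ with
$$|I_s\cap Y|\ge w(I_s)\quad\text{and}\quad|J_t\setminus Y|\ge v(J_t)\qquad\text{for all }s,t,$$
and it contains $M(\pi)$.

Conversely, let $Y\in M(I,J)$ and $X=(f,g]$. We prove that $|X\cap Y|\ge w(X)$. Shrinking $X$ from the left, we may assume that $f+1$ is a weak excedance with $\pi_{f+1}\le g$. Let $s<n$ be the number of letters before $U_{f+1}$. Then $I_s=(f,g']$ with $g'=n-\ell_{f+1}$. If $g\ge g'$, then $|X\cap Y|\ge|I_s\cap Y|\ge w(I_s)\ge w(X)$.

Assume then that $g<g'$, and put $X'=(g,g']$. The letters $D_j$ with $j\in X'$ lie between $U_{f+1}$ and its partner, so the values in $X'$ occupy positions greater than $f$. Say that $w'$ of them belong to weak excedances and $v'$ to anti-excedances. Then $w(I_s)\ge w(X)+w'$.

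We claim that $|X'\setminus Y|\ge v'$. If $v'>0$, then $D_g$ lies in the right half, say $D_g=R_t$, and $J_t=(g,g'']$ has $v(J_t)\ge v'$. Here $n-g''$ is the number of $U$'s after $D_g$, so
$$n-g''\ge m_{f+1}\ge\ell_{f+1}=n-g'.$$
Hence $J_t\subseteq X'$, and the claim follows. Therefore $|X'\cap Y|\le w'$, and
$$|X\cap Y|=|I_s\cap Y|-|X'\cap Y|\ge w(I_s)-w'\ge w(X).$$

The inequality $|X\setminus Y|\ge v(X)$ follows by the mirror argument. It exchanges left with right, $U$ with $D$, weak excedances with anti-excedances, $I$ with $J$, and $Y$ with its complement. This is legitimate because we used only the weak inequality between $\ell_i$ and $m_i$.\Bx

\section{\large Wilf Classes for the Configuration}

We can now prove the main theorem.

\begin{thm}\label{main}
For every $n$ and each $\alpha\in\{132,213\}$ there is a bijection $\Phi:S_n(321)\to S_n(\alpha)$ such that
$$\conf(\Phi(\sigma))=\conf(\sigma)\quad\text{and}\quad\crs(\Phi(\sigma))=\crs(\sigma)\qquad\text{for all }\sigma.$$
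\end{thm}

\pf Let $\pi=\Phi(\sigma)\in S_n(213)$ have the same admissible pair as $\sigma$. Then $\conf(\pi)=\conf(\sigma)$ by Theorem \ref{chains} and Lemmas \ref{l321}, \ref{lchain}, and \ref{l213}.

For crossings we use the standard identities $\inv=\exc+\crs+2\nes$ and $\frac12\sum|\pi_i-i|=\exc+\crs+\nes$, where $\nes$ counts nestings (see [MV], [Cor]). They give
$$\crs(\pi)+\exc(\pi)=\sum_i|\pi_i-i|-\inv(\pi).$$
For $\sigma$ the right side is $\sum\beta_j-\sum\alpha_j$, since an excedance $i$ of $\sigma$ is the larger entry of $\sigma_i-i$ inversions and there are no other inversions. For $\pi$, we have $\sum\ell_i=\sum m_i=\inv(\pi)$, so
$$\sum_i\min(i+\ell_i,\pi_i+m_i)=\binom{n+1}2+\inv(\pi)-\sum_i|\pi_i-i|.$$
The left side adds up the subscripts $t$ of the letters $L_t,R_t$ that are read before their partners. It therefore equals $\sum\alpha_j+\binom{n+1}2-\sum\beta_j$. Hence $\crs+\exc$ agrees on $\sigma$ and $\pi$, and so does $\crs$. For $\alpha=132$, compose $\Phi$ with $\dagger$.\Bx

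\begin{cor}
The statistics $\fp$, $\exc$, $\crs$, the number of bases of $M(\pi)$, its Tutte polynomial, and all its valuative invariants have the same joint distribution on $S_n(321)$, $S_n(132)$, and $S_n(213)$. With respect to $\conf$, the patterns of length $3$ fall into exactly four Wilf classes.
\end{cor}

\pf Apply Theorems \ref{known} and \ref{main}. For $n=3$, the pair $(\fp,\exc)$ separates each of $123$, $231$, and $312$ from all other patterns.\Bx

We next show that the configuration is almost a complete invariant on $S_n(321)$. The corresponding statement for the matroid itself is due to Bonin and de Mier [BM1].

\begin{thm}\label{rigid}
Let $\sigma,\sigma'\in S_n(321)$ have the same configuration. Then $\sigma'$ is obtained from $\sigma$ by reordering its sum-indecomposable components and applying $\dagger$ to some of them. In particular, $M(\sigma)\cong M(\sigma')$.
\end{thm}

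\pf The matroid $M(\sigma)$ is presented by the intervals $N_i=[\alpha_i,\beta_i]$. Its connected components are the matroids of the sum-indecomposable components of $\sigma$ [BMN].

In a matroid without loops or coloops, every separator is a cyclic flat. A cyclic flat $Z$ is a separator exactly when there is a cyclic flat $Z'$ whose join with $Z$ is the ground set $E$, with $|Z|+|Z'|=|E|$ and $r(Z)+r(Z')=r(E)$. (Submodularity forces $Z\cap Z'=\emptyset$.) By Theorem \ref{known}(2), the configuration thus determines the configurations of the components. It also determines whether $M|Z$ and $M/Z$ are connected. So we may assume that $M=M(\sigma)$ is connected and $n\ge2$.

Call a cyclic flat $Z\ne\emptyset,[n]$ {\it essential} if $M|Z$ and $M/Z$ are connected. Write such a flat as $Z(S)$ with $S$ tight. Then $M|Z$ is the direct sum of its restrictions to the sets $G_{jk}$ over the gaps of $S$, so only one of these is nonempty. By tightness, $Z=G_{jk}=(\beta_j,\alpha_k)$ has rank $k-j-1$.

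Every basis has at least $j$ elements in $[1,\beta_j]$ and at least $e-k+1$ in $[\alpha_k,n]$. Equality holds in both if it contains a basis of $Z$. If $j\ge1$ and $k\le e$, this disconnects $M/Z$. Hence every essential flat is an initial or a final interval of $[n]$.

Two essential flats are comparable exactly when they are of the same kind. The configuration therefore gives the essential flats and their ranks, up to reversal of $[n]$. By Theorem \ref{known}(3) it gives $M$ up to reversal. Finally, $A$ and $B$ are the lexicographically first and last bases of $M$, and they determine $\sigma$.\Bx

There are $C_{n-1}$ sum-indecomposable members of $S_n(321)$, so $\conf$ takes at least $C_{n-1}/2$ values. We conclude with the optimality of Theorem \ref{main}.

\begin{thm}
Let $\varphi$ be an isomorphism invariant of matroids that determines the configuration. If $\varphi(M(\pi))$ is equidistributed on $S_n(321)$ and $S_n(132)$, then on the union of these sets it is determined by $\conf(\pi)$. For $n\ge7$, the isomorphism type of $M(\pi)$ is not equidistributed.
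\end{thm}

\pf On $S_n(321)$ the configuration determines $\varphi$, by Theorem \ref{rigid}. Every value that $\varphi$ takes on $S_n(132)$ is also taken on $S_n(321)$, at the same configuration. This proves the first statement.

For the second, take $\sigma=3461725$ and $\pi=4576312\in S_7(213)$. Both have $A=\{1,2,3,5\}$ and $B=\{3,4,6,7\}$. Each matroid has two proper nonempty cyclic flats, of ranks $3$ and $2$:
$$\{1,2,3,4\},\ \{5,6,7\}\ \text{ in }M(\sigma),\qquad\{1,2,3,7\},\ \{3,4,5\}\ \text{ in }M(\pi).$$
The first two are disjoint and the last two are not. So $M(\pi^\dagger)\cong M(\pi)\not\cong M(\sigma)$. By Theorem \ref{rigid}, no member of $S_7(321)$ has a matroid isomorphic to $M(\pi^\dagger)$. For larger $n$, prepend fixed points to $\sigma$ and $\pi$.\Bx

\section{\large Weighted Counting of 231-Avoiding Permutations}

We turn to the second equality in \eqref{rsz}, with fresh notation. Let $P_n(x)=\sum_ks_n^k(231)x^k$. Fix $x_0<1$, let $0\le x\le x_0$, and put $y=1-x$. Throughout, $n$ is large. Implied constants, and positive constants $c$ that may change from line to line, depend only on $x_0$.

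A $231$-avoiding permutation is a direct sum of blocks, each consisting of its largest entry followed by a $231$-avoiding permutation. Making that entry a root and iterating, we get a plane forest with $n$ vertices. The ancestors of an entry are the larger entries before it, and its descendants are the smaller entries after it. So it is a fixed point exactly when its depth equals its number of descendants. Call such a vertex {\it special}.

Let $F_h(t)$ count forests whose roots are placed at depth $h$, with weight $t$ per vertex and $x$ per special vertex. Thus $F_0=\sum P_n(x)t^n$. No descendant of a special vertex is special, so the trees are counted by $tF_{h+1}-yC_ht^{h+1}$. For $Q_h=\sqrt t\,F_h$ we get
\begin{equation}\label{cf}
Q_h=\frac1{z_h-Q_{h+1}},\qquad z_h=t^{-1/2}+yC_ht^{h+1/2}.
\end{equation}
This is the continued fraction of [Eli2]. We analyze two truncations of it, with parameters
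$$H=\lfloor n^{4/5}\rfloor,\qquad L=\lfloor n^{2/3}\rfloor,\qquad m=\lfloor n^{7/6}\rfloor,\qquad\Lambda=n^{-5/6}.$$

Define $F_h^+$ by giving weight $x$ only to the special vertices of depth at most $H$. Then \eqref{cf} holds for $h\le H$, with $F^+_{H+1}=C(t)=\sum C_it^i$. Define $F_h^-$ by allowing only forests in which each vertex of depth $L-1$ has fewer than $L$ descendants. Then \eqref{cf} holds for $h<L$, with $F_L^-=\sum_{i<L}C_it^i$. Coefficientwise,
$$0\le F_0^-\le F_0\le F_0^+\le C.$$
Put $f_j=4^{-j}[t^j]F_0^+$.

\begin{lemma}\label{trunc}
Both $4^{-n}P_n(x)-f_n$ and $f_m$ are $O(e^{-cn^{1/6}})$.
\end{lemma}

\pf At $t=1/4$ we have $0<Q_h^\pm\le1$, and $z_h\ge2+cL^{-3/2}$ for $h<L$. The products $u_h=Q_0^-\cdots Q_h^-$ are nonincreasing and satisfy $u_{h-1}-2u_h+u_{h+1}\ge cL^{-3/2}u_h$ for $0\le h<L$, where $u_{-1}=1$. Summing twice shows that they are at least halved every $O(L^{3/4})$ steps. By \eqref{cf},
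$$Q_0^+-Q_0^-=(Q_L^+-Q_L^-)\prod_{h<L}Q_h^+Q_h^-\le u_{L-1}=O(e^{-cL^{1/4}}).$$
This bounds $4^{-j}[t^j](F_0^+-F_0^-)$ for all $j$, and proves the first estimate.

Now let $t=e^\lambda/4$, where $\lambda$ is a small constant multiple of $L^{-3/2}$. Then $z_h\ge2$ for $h<L$, and $Q_L^-\le e^{\lambda L}(1-cL^{-1/2})\le1$. By downward induction, each series $F_h^-$ converges at $t$ and $Q_h^-\le1$. Hence $4^{-m}[t^m]F_0^-\le2e^{-\lambda m}$, which gives the second estimate.\Bx

\begin{lemma}\label{contour}
The boundary value $\rho(\lambda)=\im F_0^+(e^\lambda/4+i0)$ exists and is positive for $0<\lambda\le\Lambda$. For all $j\ge1$,
$$f_j=\frac1\pi\int_0^\Lambda\rho(\lambda)\big(1-e^{-(j+1)(\Lambda-\lambda)}\big)e^{-j\lambda}\,d\lambda+O(je^{-j\Lambda}).$$
\end{lemma}

\pf Let $t_1=e^\Lambda/4$ and $t=|t|e^{i\theta}$, with $0<|t|\le t_1$ and $0<\theta\le\pi$. We have $(2h+1)C_h\le4^h$ and $e^{\Lambda(H+1)}\le2$, and also $|\sin((2h+1)\theta/2)|\le(2h+1)\sin(\theta/2)$. Hence
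$$\im z_h\le-\tfrac12|t|^{-1/2}\sin(\theta/2)\qquad(h\le H).$$
The value $Q=Q^+_{H+1}$ satisfies $Q+1/Q=t^{-1/2}$ and $|Q|<1$, so $\im Q>0$. By \eqref{cf}, every $Q_h^+$ has positive imaginary part, and $|F_0^+(t)|\le2/\sin(\theta/2)$.

On the upper side of the slit $(1/4,t_1]$, the $z_h$ are real and $Q^+_{H+1}=e^{i\omega}$, where $\cos\omega=e^{-\lambda/2}$ and $\sin\omega>0$. So the $Q_h^+$ are again finite with positive imaginary part. By conjugation, $F_0^+$ is analytic in the slit disc and continuous up to each side of the slit.

Apply Cauchy's formula with the kernel $t^{-j-1}-t_1^{-j-1}$. The slit gives the stated integral. On the circle $|t|=t_1$ the kernel is $O(jt_1^{-j}|\sin(\theta/2)|)$, which gives the error term.\Bx

Put
$$\kappa=\frac y{2\sqrt\pi},\qquad b=\frac{\sqrt\pi\,\Gamma(1/6)}{6\,\Gamma(2/3)}.$$
The next lemma is a discrete analogue of the low-energy behavior of slowly decreasing repulsive potentials [Yaf]. Its proof adapts Olver's turning point method [Olv, Ch.~11].

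\begin{lemma}\label{airy}
There is a continuous positive function $g(y)$ such that
$$\rho(\lambda)\sim2g(y)^{-2}\exp\big(-6b\kappa^{2/3}\lambda^{-1/6}\big)$$
as $n\to\infty$, uniformly in $y$ and in $1/m\le\lambda\le\Lambda$.
\end{lemma}

\pf Let $q(r)=\kappa r^{-3/2}-\lambda$. It vanishes at $R=(\kappa/\lambda)^{2/3}$. Put $\mu=R\sqrt\lambda$. Uniformly in our range, $\mu\to\infty$, $H/R\to\infty$, and $\lambda H\to0$. At $t=e^\lambda/4$, Stirling's formula gives
\begin{equation}\label{zq}
z_h=2+q(h)+O(h^{-5/2}+\lambda h^{-1/2})\qquad(1\le h\le H).
\end{equation}
A beta integral gives $S:=\int_0^R\sqrt q\,dr=3b\kappa^{2/3}\lambda^{-1/6}$.

Define $u_{-1},\dots,u_{H+1}$ by $u_h/u_{h-1}=Q_h^+$ and $|u_H|^2=1/\sin\omega$, with the phase to be chosen below. Then $u_{h-1}+u_{h+1}=z_hu_h$, so $\im(u_{h+1}\overline{u_h})$ is constant, equal to $1$. Hence
\begin{equation}\label{rho}
\rho(\lambda)=2e^{-\lambda/2}|u_{-1}|^{-2}.
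\end{equation}

{\it Comparison functions.} Let $\zeta(r)$ be the smooth decreasing function on $(0,\infty)$ with $\zeta\zeta'^2=q$ and $\zeta(R)=0$, and let $p=-\zeta'$. By scaling, $\zeta(r)=\mu^{2/3}\zeta_0(r/R)$ for a fixed function $\zeta_0$ with $\zeta_0'<0$. Near $0$, $\zeta_0'(v)$ is $v^{-3/4}$ times a nonvanishing analytic function of $v^{1/4}$. Near $\infty$, it is $v^{-1/3}$ times a nonvanishing analytic function of $v^{-1/2}$. Therefore
$$p'/p=O(r^{-1}),\qquad p''/p=O(r^{-2}),\qquad p^2=O(r^{-3/2}+\lambda).$$
The functions
$$\chi=\sqrt{\pi/p}\;{\rm Bi}(\zeta),\qquad\phi=\sqrt{\pi/p}\;{\rm Ai}(\zeta)$$
have $\chi\phi'-\chi'\phi=1$. Both solve $f''=(q+\psi)f$, where $\psi=p^{1/2}(p^{-1/2})''=O(r^{-2})$.

Put $\ell=(p^2+|q|)^{-1/2}$. Put $E(r)=\exp\int_r^R\sqrt q$ for $r\le R$, and $E(r)=1$ for $r>R$. For $r\ge1$ we have $\ell=O(r)$: use $\ell\le1/p$ on $[R/2,2R]$ and $\ell\le|q|^{-1/2}$ elsewhere. Also, $\ell$ and $E$ change by bounded factors on unit intervals. The standard bounds for Airy functions now give
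\begin{equation}\label{env}
|\chi|+\ell|\chi'|=O(\ell^{1/2}E),\qquad|\phi|+\ell|\phi'|=O(\ell^{1/2}/E).
\end{equation}

{\it Discretization error.} Write $\delta f(h)=f(h+1)+f(h-1)-z_hf(h)$. The second difference of $f$ at $h$ equals $\int_{-1}^1(1-|s|)f''(h+s)\,ds$. So \eqref{zq} and \eqref{env} give, for $2\le h\le H$,
$$\delta\chi(h)=O(\tau_h\ell^{-1/2}E),\qquad\delta\phi(h)=O(\tau_h\ell^{-1/2}/E),$$
where $\ell$ and $E$ are evaluated at $h$ and
$$\tau_h=\ell(h)(h^{-2}+\lambda h^{-1/2})+|q(h)|.$$
We bound $\ell(h)$ by a constant times $\int_h^{h+1}|q|^{-1/2}$, and split the range at $R/2$ and $2R$. This gives
\begin{equation}\label{tau}
\sum_{i=h}^H\tau_i=O\big(h^{-1/4}+\mu^{-1}+(\lambda H)^{1/2}\big)=O(h^{-1/4})+o(1).
\end{equation}

{\it Variation of constants.} Write $[f,f^*]_h=f(h)f^*(h+1)-f(h+1)f^*(h)$. By Taylor's formula, $[\chi,\phi]_h=1+O(h^{-3/4}+\sqrt\lambda)$. Fix $h_0$ such that this is at least $1/2$ for $h\ge h_0$. Put $X_h=[u,\phi]_h$ and $Y_h=[\chi,u]_h$. Then
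$$[\chi,\phi]_h\,u_h=X_h\chi(h)+Y_h\phi(h),$$
$$X_h-X_{h-1}=u_h\,\delta\phi(h),\qquad Y_h-Y_{h-1}=-u_h\,\delta\chi(h).$$

Let $\Psi=\chi+i\phi$. Since $\zeta(H)\to-\infty$ and $q(H)\sim-\lambda$, the Airy asymptotics give
$$|\Psi(H)|\sim\lambda^{-1/4},\qquad\Psi(H+1)-\Psi(H)\sim i\sqrt\lambda\,\Psi(H).$$
The same relations hold for $u$, because $\omega\sim\sqrt\lambda$. Choose the phase of $u_H$ to be that of $\Psi(H)$. Then $X_H=1+o(1)$ and $Y_H=O(1)$.

Put $W_h=|X_h|+|Y_h|E(h)^{-2}$. For $h\ge h_0$ we have $u_h=O(\ell^{1/2}EW_h)$. Hence
$$X_h-X_{h-1}=O(\tau_hW_h),\qquad Y_h-Y_{h-1}=O(\tau_hE(h)^2W_h).$$
As $E$ is nonincreasing, $W_{h-1}\le(1+O(\tau_h))W_h$. So $W_h$ is bounded, by \eqref{tau}. For fixed $h\ge h_0$ we have $E(h)\to\infty$, and summing the differences gives
$$X_h=1+O(h^{-1/4})+o(1),\qquad Y_hE(h)^{-2}=O(h^{-1/4})+o(1).$$
Also $\zeta(h)\to\infty$, so $\chi(h)\sim q(h)^{-1/4}E(h)$. We conclude that
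\begin{equation}\label{lim}
e^{-S}u_h=\big(1+O(h^{-1/4})+o(1)\big)\,\kappa^{-1/4}h^{3/8}\exp(-4\sqrt\kappa\,h^{1/4}).
\end{equation}

{\it Passage to the limit.} Let $n\to\infty$ along any sequence of parameters for which $y$ converges. By \eqref{lim} and the recurrence, $e^{-S}u_h$ is bounded for each fixed $h\ge-1$. Every subsequential limit $(g_h)$ satisfies, at the limiting value of $y$,
$$g_{h-1}+g_{h+1}=\big(2+\tfrac y2C_h4^{-h}\big)g_h\quad(h\ge0),\qquad g_h\sim\kappa^{-1/4}h^{3/8}e^{-4\sqrt\kappa\,h^{1/4}}.$$
The coefficient exceeds $2$, so a nonzero solution vanishing at $-1$ increases in absolute value. Hence the solutions tending to $0$ form a one-dimensional space, $(g_h)$ is unique, and $g(y):=|g_{-1}|>0$.

Thus $e^{-S}|u_{-1}|\to g(y)$ along every such sequence. This implies that $g$ is continuous and that the convergence is uniform. The lemma now follows from \eqref{rho}.\Bx

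\section{\large Asymptotic Enumeration and Other Results}

Put $\gamma=7b^{6/7}(4\pi)^{-2/7}\approx4.012$.

\begin{thm}\label{asym}
Uniformly for $x$ in compact subsets of $[0,1)$,
$$P_n(x)\sim K(x)\,4^nn^{-13/14}\exp\big(-\gamma(1-x)^{4/7}n^{1/7}\big),$$
where $K(x)=\frac47\,g(1-x)^{-2}\big(3\gamma(1-x)^{4/7}/\pi\big)^{1/2}$ is continuous and positive.
\end{thm}

\pf Take $j=m$ in Lemma \ref{contour}. Since $\rho>0$, Lemma \ref{trunc} gives $\int_0^{1/m}\rho\,d\lambda=O(e^{-cn^{1/6}})$. Now take $j=n$, and use Lemmas \ref{trunc} and \ref{airy}. Up to an error $O(e^{-cn^{1/6}})$, the quantity $4^{-n}P_n(x)$ equals
$$\frac{2+o(1)}{\pi g(y)^2}\int_{1/m}^\Lambda\big(1-e^{-(n+1)(\Lambda-\lambda)}\big)\exp\big(-n\lambda-6b\kappa^{2/3}\lambda^{-1/6}\big)\,d\lambda.$$
Let $\nu=(b\kappa^{2/3})^{6/7}n^{1/7}$, so that $7\nu=\gamma y^{4/7}n^{1/7}$. The substitution $\lambda=\nu s/n$ turns the exponent into $-\nu(s+6s^{-1/6})$, and the limits of integration tend to $0$ and $\infty$. The function $s+6s^{-1/6}$ has its minimum $7$ at $s=1$, with second derivative $7/6$. By Laplace's method the integral is asymptotic to $n^{-1}(12\pi\nu/7)^{1/2}e^{-7\nu}$. The error term is negligible in comparison.\Bx

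\begin{cor}\label{fixedk}
For each fixed $k\ge0$,
$$s_n^k(231)=s_n^k(312)\sim\frac{K(0)}{k!}\Big(\frac{4\gamma}7\Big)^k4^n\,n^{k/7-13/14}\,e^{-\gamma n^{1/7}}.$$
\end{cor}

\pf By Theorem \ref{asym}, $P_n(sn^{-1/7})/P_n(0)\to e^{4\gamma s/7}$ for each real $s\ge0$. These polynomials in $s$ have nonnegative coefficients, so they are uniformly bounded on compact subsets of $\mathbb C$. By Vitali's theorem their coefficients converge to those of the limit.\Bx

In [RSZ] it is shown that $s_n^0(231)<s_n^0(321)$ for $n\ge3$. The right side is a Fine number, of order $4^nn^{-3/2}$, so the ratio in fact has order $n^{4/7}e^{-\gamma n^{1/7}}$. This also disproves the numerical guess, recorded in [Slo], that $C_n/(n\,s_n^0(312))$ has a finite limit.

The numbers $s_n^k(321)$ have algebraic generating functions [RSZ]. Our last result shows that nothing similar holds for $231$. The method of proof is the one used in [GP].

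\begin{thm}
For no $k\ge0$ is the sequence $(s_n^k(231))_{n\ge0}$ P-recursive.
\end{thm}

\pf Suppose that $f(t)=\sum_ns_n^k(231)t^n$ is D-finite. It has integer coefficients and, by Corollary \ref{fixedk}, radius of convergence $1/4$. So it is a $G$-function. By the theorems of Chudnovsky and Katz (see [And]), its minimal differential equation has only regular singularities, with rational exponents.

Hence, near a point $t_0$ with $|t_0|=1/4$, the function $f$ is a finite sum of terms $(t-t_0)^a\log^j(t-t_0)$, with $a$ rational, times holomorphic functions. By Corollary \ref{fixedk}, all derivatives of $f$ are bounded on $|t|<1/4$. This rules out poles, fractional powers, and logarithms, so $f$ is holomorphic at every such $t_0$. This contradicts the value of the radius of convergence.\Bx

\section*{\large References}
\footnotesize
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[AJ] P. Alexandersson and A. Jal, Rook Matroids and Log-Concavity of $P$-Eulerian Polynomials, arXiv:2410.00127.

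[And] Y. Andr\'e, S\'eries Gevrey de Type Arithm\'etique I, {\it Ann. of Math.} {\bf 151} (2000), 705--740.

[ARW] F. Ardila, F. Rinc\'on, and L. Williams, Positroids and Non-Crossing Partitions, {\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 337--363.

[BK] J. Bonin and J. Kung, The $\mathcal G$-Invariant and Catenary Data of a Matroid, {\it Adv. Appl. Math.} {\bf 94} (2018), 39--70.

[BM1] J. Bonin and A. de Mier, Lattice Path Matroids: Structural Properties, {\it European J. Combin.} {\bf 27} (2006), 701--738.

[BM2] J. Bonin and A. de Mier, A Construction that Preserves the Configuration of a Matroid, with Applications to Lattice Path Matroids, arXiv:2506.06109.

[BMN] J. Bonin, A. de Mier, and M. Noy, Lattice Path Matroids: Enumerative Aspects and Tutte Polynomials, {\it J. Combin. Theory (A)} {\bf 104} (2003), 63--94.

[BS] J. Bloom and D. Saracino, On Bijections for Pattern-Avoiding Permutations, {\it J. Combin. Theory (A)} {\bf 116} (2009), 1271--1284.

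[Cor] S. Corteel, Crossings and Alignments of Permutations, {\it Adv. Appl. Math.} {\bf 38} (2007), 149--163.

[CP] A. Chelikavada and H. Panzo, Limit Theorems for Fixed Point Biased Permutations Avoiding a Pattern of Length Three, {\it Discrete Math. Theor. Comput. Sci.} {\bf 28}:2 (2026), \#8.

[DF] H. Derksen and A. Fink, Valuative Invariants for Polymatroids, {\it Adv. Math.} {\bf 225} (2010), 1840--1892.

[Ebe] J. N. Eberhardt, Computing the Tutte Polynomial of a Matroid from its Lattice of Cyclic Flats, {\it Electron. J. Combin.} {\bf 21} (2014), P3.47.

[ED] S. Elizalde and E. Deutsch, A Simple and Unusual Bijection for Dyck Paths and its Consequences, {\it Ann. Comb.} {\bf 7} (2003), 281--297.

[Eli1] S. Elizalde, Fixed Points and Excedances in Restricted Permutations, arXiv:math/0212221.

[Eli2] S. Elizalde, Multiple Pattern Avoidance with Respect to Fixed Points and Excedances, {\it Electron. J. Combin.} {\bf 11} (2004), R51.

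[EP] S. Elizalde and I. Pak, Bijections for Refined Restricted Permutations, {\it J. Combin. Theory (A)} {\bf 105} (2004), 207--219.

[FS] E. M. Feichtner and B. Sturmfels, Matroid Polytopes, Nested Sets and Bergman Fans, {\it Port. Math.} {\bf 62} (2005), 437--468.

[GP] S. Garrabrant and I. Pak, Words in Linear Groups, Random Walks, Automata and P-Recursiveness, {\it J. Comb. Algebra} {\bf 1} (2017), 127--144.

[HRS] C. Hoffman, D. Rizzolo, and E. Slivken, Pattern-Avoiding Permutations and Brownian Excursion, Part II: Fixed Points, {\it Probab. Theory Related Fields} {\bf 169} (2017), 377--424.

[Kra] C. Krattenthaler, Permutations with Restricted Patterns and Dyck Paths, {\it Adv. Appl. Math.} {\bf 27} (2001), 510--530.

[MV] A. de M\'edicis and X. G. Viennot, Moments des $q$-Polyn\^omes de Laguerre et la Bijection de Foata--Zeilberger, {\it Adv. Appl. Math.} {\bf 15} (1994), 262--304.

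[Oh] S. Oh, Positroids and Schubert Matroids, {\it J. Combin. Theory (A)} {\bf 118} (2011), 2426--2435.

[Olv] F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.

[Pos] A. Postnikov, Total Positivity, Grassmannians, and Networks, arXiv:math/0609764.

[Rak] P. M. Rakotomamonjy, Restricted Permutations Refined by Number of Crossings and Nestings, arXiv:1808.03764.

[RSZ] A. Robertson, D. Saracino, and D. Zeilberger, Refined Restricted Permutations, {\it Ann. Comb.} {\bf 6} (2002), 427--444.

[Slo] The On-Line Encyclopedia of Integer Sequences, A258041.

[Vat] V. Vatter, An Assortment of Problems in Permutation Patterns: Unimodality, Equivalence, Derangements, and Sorting, arXiv:2602.16355.

[Yaf] D. R. Yafaev, The Low Energy Scattering for Slowly Decreasing Potentials, {\it Comm. Math. Phys.} {\bf 85} (1982), 177--196.

\end{document}
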